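\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\ii}{\mathrm i}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Approximation by smooth splines on the\\ three-direction mesh and its multivariate analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_p$-approximation order of $C^\rho$ splines of degree $k$ on the three-direction mesh is found for all $k$ and $\rho$. This proves a conjecture made by Jia in 1988. On the Freudenthal triangulation of $\R^d$, the full order $k+1$ is obtained for $k\ge(3d-2)(\rho+1)-d$, in place of the finite element degree $2^d\rho+1$, and growth proportional to $d\rho$ is shown to be necessary. The error is estimated from both sides by means of band-limited kernels.
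\end{abstract}

\section{Introduction}

The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut $\R^d$, $d\ge2$, into simplices. This partition is the Freudenthal triangulation; for $d=2$ it is called the three-direction mesh. For integers $k,\rho\ge0$, let $S_k^\rho$ consist of all functions in $C^\rho(\R^d)$ that are polynomials of total degree at most $k$ on each simplex. Set
$$
E_h(f)_p=\inf\{\|f-s(\cdot/h)\|_p:\ s\in S_k^\rho\cap L_p\},\quad h>0.
$$
The approximation order $m(k,\rho)$ is the supremum of all $N\ge 0$ such that $E_h(f)_p=O(h^N)$, $h\to0$, for every Schwartz function $f$. It never exceeds $k+1$.

The problem of finding $m(k,\rho)$ for $d=2$ goes back to de Boor, DeVore, and H\"ollig. The order is positive exactly when $2k-3\rho\ge2$ (see~\cite{BD}), and in this case it is at most $2k-2\rho$ (see~\cite{BH2}). It cannot be read off from the polynomials contained locally in the space: $C^1$ cubics contain all cubic polynomials locally, but have order $3$ (see~\cite{BH1}). Jia~\cite{J86} found the order for $2k-3\rho\le7$, and de Boor and H\"ollig~\cite{BH3} proved that it equals $k+1$ for $k\ge3\rho+2$.

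In~\cite{J88}, Jia computed the best order provided by local schemes built from the box splines in $S_k^\rho$, and made the following conjecture (see also the introduction of~\cite{BJ}): \emph{for $k<3\rho+2$, this local order coincides with $m(k,\rho)$.} De Boor and Jia~\cite{BJ} confirmed it for $k\ge2\rho+2$. These results cover all $\rho\le5$. They leave the region
\begin{equation}\label{open}
2k-3\rho\ge8,\qquad k\le2\rho+1,
\end{equation}
where, to our knowledge, the problem has remained open. The difficulty is that all nonlocal methods of approximation have to be ruled out. A general Fourier criterion in $L_2$ is available~\cite{BDR1,BDR2}, but here it has to be applied to a space whose number of generators grows with $k$.

Less is known for $d\ge3$. The best sufficient condition for the full order that we are aware of is $k\ge2^d\rho+1$. It comes from finite elements that work on arbitrary triangulations (see~\cite{LS2} for $d=3$ and~\cite{HLW} for all $d$).

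We prove that $m(k,\rho)=2k-2\rho-2$ throughout~\eqref{open}, for every $1\le p\le\infty$. This settles the conjecture (Theorem~\ref{th1} and Corollary~\ref{table}). For arbitrary $d$ and $\rho\ge1$, we show that the least degree giving the full order lies between $d\rho/2$ and $5d\rho$ (Theorems~\ref{th2} and~\ref{th3}).

The proof of Proposition~\ref{KK} follows the work of Kolomoitsev and Skopina~\cite{KS} on Kantorovich--Kotelnikov operators. They add to a kernel a band-limited correction, defined by a quotient of Fourier transforms, which turns an approximate identity into an exact one. The error is then governed by the size of the correction. For upper estimates, as in~\cite{KS}, the kernel is made exactly compatible with a generator near the origin. The duality argument for lower estimates resembles their device: we correct a band-limited kernel so that it becomes exactly orthogonal to \emph{every} spline. A correction of norm $O(h^{-m})$ then forces an error of order at least $h^m$.

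Section~2 fixes notation. Section~3 contains the known results that we need and the estimate for Kantorovich--Kotelnikov operators. In Section~4 we describe the Fourier transforms of splines and construct generators. The theorems are proved in Section~5 and illustrated in Section~6.

\section{Notation and basic facts}

We write $L_p=L_p(\R^d)$, $1/p+1/p'=1$, $\langle f,g\rangle=\int f\overline g$, and $\h f(w)=\int f(x)e^{-2\pi\ii(x,w)}dx$. The Schwartz class is $\mathcal S$, and the spectrum of a tempered distribution is the support of its Fourier transform. The sum of the entries of a multi-index $\beta$ is $[\beta]$. The modulus of smoothness is $\omega_N(f,h)_p=\sup_{|y|<h}\|\Delta_y^Nf\|_p$.

A continuous compactly supported function $\vp$ satisfies the \emph{Strang--Fix condition of order $N$} (see~\cite{SF}) if $\h\vp(0)\ne0$ and $D^\beta\h\vp(\gamma)=0$ for $[\beta]<N$ and $\gamma\in\Z^d\setminus\{0\}$.

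Let $e_1,\dots,e_d$ be the standard basis. It is convenient to put
$$
e_0=-e_1-\dots-e_d,\qquad w_0=-w_1-\dots-w_d,
$$
and, for $A\subset\{0,\dots,d\}$, $e_A=\sum_{i\in A}e_i$ and $w_A=(w,e_A)=\sum_{i\in A}w_i$. The vertices of the triangulation form the lattice $\Z^d$. The simplices containing the origin are the convex hulls of $0,e_{A_1},\dots,e_{A_d}$, where $A_1\subset\dots\subset A_d$ and $|A_j|=j$. Let
$$
\Omega=\{w\in\R^d:\ w_A\ne0\ \text{for all nonempty proper }A\subset\{0,\dots,d\}\}.
$$

For positive integers $a_0,\dots,a_d$, the box spline $M_a$ is given by
$$
\h{M_a}(w)=\prod_{i=0}^d\Big(\frac{1-e^{-2\pi\ii w_i}}{2\pi\ii w_i}\Big)^{a_i}.
$$
It has compact support. If $N=\min_{i\ne j}(a_i+a_j)$, then $M_a\in S_{[a]-d}^{N-2}$, and $M_a$ satisfies the Strang--Fix condition of order $N$ (see~\cite[Chs.~I and~III]{BHR}).

The Jackson theorem~\cite[Sec.~5.2]{Nik} and the Nikol'skii--Stechkin inequality~\cite{Wil} give the following fact (cf.~\cite[Sec.~4]{KS}). For $f\in L_p$, $1\le p\le\infty$, and $\delta>0$, there is $f_\delta\in L_p$ with spectrum in $\{|w|\le\delta\}$ such that
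\begin{equation}\label{jack}
\|f-f_\delta\|_p+\sum_{[\beta]=N}\|D^\beta f_\delta\|_p\le C(d,N,\delta)\,\omega_N(f,1)_p.
\end{equation}

For $d=2$ we always write
\begin{equation}\label{nmu}
n=k-\rho,\qquad \mu=2k-3\rho-2=3n-k-2,\qquad
\tau=\begin{cases}0,&\mu=0,\\ 1,&\mu=1,2,\\ 2,&\mu\ge3.\end{cases}
\end{equation}
In this case the indices $0,1,2$ are taken modulo $3$, and $\nu_i\in\Z^2$ is the vector with coordinates $w_i=0$, $w_{i+1}=1$, $w_{i-1}=-1$. Thus $\nu_0+\nu_1+\nu_2=0$.

\section{Preliminary results}

The next statement is needed only to complete the table in Corollary~\ref{table} outside the region~\eqref{open}.

\begin{prop}\label{known}
Let $d=2$ and $1\le p\le\infty$.

{\rm (i)} {\rm(\cite{BH3,LS1})} If $k\ge3\rho+2$, then $m(k,\rho)=k+1$.

{\rm (ii)} {\rm(\cite{BJ})} If $\rho\ge1$ and $k\le3\rho+1$, then $m(k,\rho)\le k$.
\end{prop}

Let $\vp$ satisfy the Strang--Fix condition of order $N$. Following~\cite{KS}, we divide a smooth cutoff by $\overline{\h\vp}$ and obtain a band-limited $\w\vp\in\mathcal S$ and a number $\delta>0$ such that
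\begin{equation}\label{comp}
\h\vp(w)\,\overline{\h{\w\vp}(w)}=1,\quad |w|\le2\delta.
\end{equation}
The associated Kantorovich--Kotelnikov operator is
$$
Q_hf(x)=\sum_{l\in\Z^d}\Big(h^{-d}\int_{\R^d}f(y)\overline{\w\vp(y/h-l)}\,dy\Big)\vp(x/h-l).
$$
The following version of the Strang--Fix theorem is proved by the scheme of~\cite{KS}.

\begin{prop}\label{KK}
If $f\in L_p$, $1\le p\le\infty$, then $\|f-Q_hf\|_p\le C\omega_N(f,h)_p$, with $C$ independent of $f$ and $h$. In particular, if $\vp\in S_k^\rho$, then $E_h(f)_p\le C\omega_N(f,h)_p$.
\end{prop}

{\bf Proof.} By dilation we may take $h=1$. Let $\vp$ vanish for $|x|\ge c$, and put $F(y)=\langle f,\w\vp(\cdot-y)\rangle$. The function $\Psi(x)=\sup_{|y|\le c}|\w\vp(y-x)|$ is integrable, and
\begin{equation}\label{maj}
\sup_{|y-x|\le c}|D^\beta F(y)|\le(|D^\beta f|*\Psi)(x)
\end{equation}
whenever $D^\beta f\in L_p$. The case $\beta=0$ shows that $Q_1$ is bounded in $L_p$.

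Suppose that the spectrum of $f$ lies in $\{|w|\le\delta\}$. Then $f=F*\vp$ by~\eqref{comp}, so
$$
Q_1f(x)-f(x)=\sum_lF(l)\vp(x-l)-\int F(y)\vp(x-y)\,dy.
$$
The right-hand side vanishes if $F$ is replaced by a polynomial of degree less than $N$. Indeed, for $[\beta]<N$ the continuous periodic function $\sum_l(x-l)^\beta\vp(x-l)$ has no Fourier coefficients at nonzero frequencies, and so equals $\int y^\beta\vp(y)\,dy$. Subtracting from $F$ its Taylor polynomial at $x$ and using~\eqref{maj}, we get $\|f-Q_1f\|_p\le C\sum_{[\beta]=N}\|D^\beta f\|_p$.

For a general $f$, apply this to $f_\delta$ from~\eqref{jack}, and apply the boundedness of $Q_1$ to $f-f_\delta$.~$\Diamond$

\section{Auxiliary results}

We begin with a class of rational functions. For a finite set $E$, let $W_E=\{w\in\R^E:\sum_iw_i=0\}$. A \emph{root} is a vector in $W_E$ with one coordinate $1$, one coordinate $-1$, and all others zero. For a rational function $R$ on $W_E$, let $\deg_\alpha R$ be the degree in $t$ (numerator minus denominator) of $R(w+t\alpha)$ for generic $w$, with $\deg_\alpha0=-\infty$.

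Let $\cL(E)$ be the span of the products $\prod_Aw_A^{-a_A}$, where $a_A\ge0$ are integers and $A$ runs over a chain of nonempty proper subsets of $E$. Put
$$
\cR(E)=\{R\in\cL(E):\ \deg_\alpha R\le-\rho-2\ \text{for every root }\alpha\}.
$$
This linear space is invariant under dilations, so it contains the homogeneous components of its elements. We identify $W_{\{0,\dots,d\}}$ with $\R^d$ and denote by $\cR_k$ the span of the homogeneous elements of $\cR(\{0,\dots,d\})$ of degree at least $-k-d$. The space $\cR_k$ has finite dimension.

The first lemma reduces the Fourier transform of a spline to contributions of the vertices, in the spirit of Brion's formula~\cite{Br}.

\begin{lem}\label{orth}
Let $\h g\in C^\infty$ have compact support in $\Omega$, and suppose that
\begin{equation}\label{per}
\sum_{\gamma\in\Z^d}\big(R\,\overline{\h g}\,\big)(w+\gamma)=0\quad\text{for all } w\in\R^d,\ R\in\cR_k.
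\end{equation}
Then $\langle s,g\rangle=0$ for every $s\in S_k^\rho\cap L_p$, $1\le p\le\infty$.
\end{lem}

{\bf Proof.} For $l\in\Z^d$, let $s_l$ be the function that agrees with $s(\cdot+l)$ near the origin and is a polynomial on each cone generated by $e_{A_1},\dots,e_{A_d}$. Then $s_l\in C^\rho(\R^d)$. Away from zero, the Fourier transform of the truncated power $t_+^a$ is a multiple of the $(-a-1)$-st power of the variable. Hence $\h{s_l}$ coincides on $\Omega$ with a linear combination $R_l$ of the products
$$
w_{A_1}^{-a_1}\cdots w_{A_d}^{-a_d},\qquad a_j\ge1,\quad a_1+\dots+a_d\le k+d.
$$
Each of these has $\deg_\alpha\le-1$ for every root $\alpha$, because $w_{A_1},\dots,w_{A_d}$ are linearly independent. The distributional derivatives of $s_l$ of order $\rho+1$ are again piecewise polynomials on the same cones. Therefore $\deg_\alpha(w_i^{\rho+1}R_l)\le-1$ for all $i$, which gives $R_l\in\cR_k$. Moreover, $R_l$ depends linearly on the polynomial pieces of $s(\cdot+l)$ at the origin. Since $s\in L_p$, the family $\{R_l\}$ is bounded in $\cR_k$.

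Let $\mathcal D$ be the differential operator with symbol $\Pi(w)=\prod_Aw_A^{k+1}$, where $A$ runs over the nonempty subsets of $\{1,\dots,d\}$. A point $x\notin\Z^d$ lies in the relative interior of a face of positive dimension. All hyperplanes of the mesh through $x$ contain this face, and so are parallel to an edge $e_A$ of it. Near $x$, the $(k+1)$-st derivative of $s$ along $e_A$ is then zero as a distribution. Thus $\mathcal Ds$ is supported in $\Z^d$. For the same reason $\mathcal Ds_l$ is supported at the origin, so its Fourier transform is the polynomial $\Pi R_l$, and $\mathcal Ds=\sum_l(\mathcal Ds_l)(\cdot-l)$ in $\mathcal S'$.

Define $G\in\mathcal S$ by $\h G=\h g/\Pi$. Then
$$
\langle s,g\rangle=\langle\mathcal Ds,G\rangle=\sum_{l\in\Z^d}\int_{\R^d}R_l(w)\overline{\h g(w)}\,e^{-2\pi\ii(l,w)}\,dw.
$$
Every integral vanishes by~\eqref{per}.~$\Diamond$

\bigskip

In the next three lemmas $d=2$ and $\mu\ge0$, so that $n\ge1$. For a polynomial $P$ on $\R^2$, define $P_{ij}$ by
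$$
P(\theta+t\nu_i)=\sum_{j\ge0}P_{ij}(\theta)\,t^j.
$$
The number $\tau$ in~\eqref{nmu} arises from a configuration of six lines: three through the origin and three parallel ones through $\theta$.

\begin{lem}\label{six}
There are rational functions $\lambda_{ij}$, depending only on $n$ and $\mu$, with the following property. If $P$ is a polynomial of degree less than $3n$ and $P(t\nu_i)=c_it^\mu$, $i=0,1,2$, for some constants $c_i$, then
\begin{equation}\label{sixid}
P(\theta)=\sum_{i=0}^2\sum_{j=\tau}^{3n-1}\lambda_{ij}(\theta)P_{ij}(\theta).
\end{equation}
\end{lem}

{\bf Proof.} For $\mu=0$ it suffices to note that $P=P_{00}$. Let $\mu\ge1$ and $y=P(\theta)$. We have $\theta-\theta_{i+1}\nu_i=-\theta_i\nu_{i+1}$ and $\theta+\theta_{i-1}\nu_i=\theta_i\nu_{i-1}$. Together with $\sum_i\nu_i=0$, this gives
\begin{equation}\label{sys}
\begin{gathered}
y+\sum_{j\ge1}P_{ij}\cdot(-\theta_{i+1})^j=c_{i+1}(-\theta_i)^\mu,\qquad
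y+\sum_{j\ge1}P_{ij}\cdot\theta_{i-1}^j=c_{i-1}\theta_i^\mu,\\
P_{01}+P_{11}+P_{21}=0.
\end{gathered}
\end{equation}
Regard~\eqref{sys} as a homogeneous linear system in the unknowns $y$, $c_i$, $P_{ij}$ over the field of rational functions of $\theta$. By linear algebra, \eqref{sixid} follows once we show that every solution with $P_{ij}=0$ for $j\ge\tau$ has $y=0$.

If $\tau=1$, then $y=c_1(-\theta_0)^\mu=c_1\theta_2^\mu$. Hence $c_1=0$ and $y=0$.

Let $\tau=2$, that is, $\mu\ge3$. Put $\sigma=(-1)^\mu$ and $u_i=-c_i\theta_{i+1}\theta_{i-1}$. Solving the first two equations of~\eqref{sys} with the help of $\theta_{i+1}+\theta_{i-1}=-\theta_i$, we find
\begin{equation}\label{elim}
y\,\theta_i^{2-\mu}=\sigma u_{i+1}+u_{i-1},\qquad P_{i1}=\theta_i^{\mu-1}(\sigma c_{i+1}-c_{i-1}).
\end{equation}
If $\mu$ is odd, summation over $i$ gives $y\sum_i\theta_i^{2-\mu}=0$. The sum has a pole on $\theta_0=0$, so $y=0$.

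If $\mu$ is even, then~\eqref{elim} yields $2u_i=y(\theta_{i+1}^{2-\mu}+\theta_{i-1}^{2-\mu}-\theta_i^{2-\mu})$. Since $c_i=-\theta_iu_i/(\theta_0\theta_1\theta_2)$, the last equation of~\eqref{sys} becomes $yF=0$, where
$$
F(\theta)=\sum_{i=0}^2\theta_i\big(\theta_{i+1}^{2-\mu}+\theta_{i-1}^{2-\mu}-\theta_i^{2-\mu}\big)\big(\theta_{i-1}^{\mu-1}-\theta_{i+1}^{\mu-1}\big).
$$
Take $(\theta_0,\theta_1,\theta_2)=(\varepsilon,1,-1-\varepsilon)$ and let $\varepsilon\to0$. As $\mu\ge4$, the factor multiplying $\theta_0^{2-\mu}$ is
$$
-\theta_0(\theta_2^{\mu-1}-\theta_1^{\mu-1})+\theta_1(\theta_0^{\mu-1}-\theta_2^{\mu-1})+\theta_2(\theta_1^{\mu-1}-\theta_0^{\mu-1})=\mu\varepsilon+O(\varepsilon^2),
$$
and the other terms of $F$ are bounded. Thus $F=\mu\varepsilon^{3-\mu}+O(\varepsilon^{4-\mu})$. So $F$ is not the zero function, and $y=0$.~$\Diamond$

\bigskip

We can now recover the value of $R\in\cR_k$ near the origin from its values near other lattice points.

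\begin{lem}\label{alias}
Let $\Theta\subset\Omega$ be a closed disc containing no pole of any $\lambda_{ij}$, and let $m=2n-\tau$. There are functions $K_{it}(\theta,h)$, smooth in $\theta\in\Theta$ and polynomial in $h$, such that for all small $h>0$ the discs $h\Theta+t\nu_i$, $1\le t\le 3n$, lie in $\Omega$ and
\begin{equation}\label{aliasid}
R(h\theta)=h^{-m}\sum_{i=0}^2\sum_{t=1}^{3n}K_{it}(\theta,h)\,R(h\theta+t\nu_i),\qquad \theta\in\Theta,\quad R\in\cR_k.
\end{equation}
\end{lem}

{\bf Proof.} Consider a nonzero homogeneous component $R_D$ of $R$, of degree $-D$. Then $1\le D\le k+2$. Put $b=-\deg_{\nu_i}R_D\ge\rho+2$. We have $R_D=w_i^{-D}\Phi(w_{i+1}/w_i)$, where $\Phi$ is a univariate rational function of degree $-b$. So the order of the pole of $R_D$ on the line $w_i=0$ is at most $D-\rho-2$. This is at most $n$, and it is less than $n$ if $D<k+2$.

Hence $P=(w_0w_1w_2)^nR$ is a polynomial of degree less than $3n$, and only its component of degree $3n-k-2=\mu$ can be nonzero on the lines $w_i=0$. Lemma~\ref{six} therefore applies to $P(h\,\cdot)$ and gives
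$$
P(h\theta)=\sum_{i}\sum_{j\ge\tau}\lambda_{ij}(\theta)h^jP_{ij}(h\theta).
$$
By Lagrange interpolation, $P_{ij}(w)=\sum_{t=1}^{3n}\alpha_{jt}P(w+t\nu_i)$, where the constants $\alpha_{jt}$ depend only on $n$. The coordinates of $h\theta+t\nu_i$ are $h\theta_i$, $h\theta_{i+1}+t$, and $h\theta_{i-1}-t$. They are nonzero for small $h$. Expressing $P$ through $R$, we obtain~\eqref{aliasid} with
$$
K_{it}(\theta,h)=\frac{(h\theta_{i+1}+t)^n(h\theta_{i-1}-t)^n}{\theta_{i+1}^n\theta_{i-1}^n}\sum_{j=\tau}^{3n-1}\alpha_{jt}h^{j-\tau}\lambda_{ij}(\theta).\quad\Diamond
$$

\medskip

The orders in the following lemma are those of Jia's local schemes~\cite{J88}. We include a direct construction.

\begin{lem}\label{box}
Let $N=2n-\tau$ if $k\le2\rho+2$, and let $N=k$ if $k=2\rho+3$. Some finite linear combination $\vp$ of integer shifts of box splines from $S_k^\rho$ satisfies the Strang--Fix condition of order $N$.
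\end{lem}

{\bf Proof.} It suffices to find a polynomial $G(z_0,z_1,z_2)=\sum_ag_az^a$ such that

(a) $G(1,1,1)=1$, and $M_a\in S_k^\rho$ whenever $g_a\ne0$;

(b) neither $G$ nor any of its three restrictions to $z_i=1$ has a term of degree less than $N$.

\noindent Indeed, choose trigonometric polynomials $T_a$ with $T_a(w)\h{M_a}(w)=1+O(|w|^N)$, and let $\h\vp=\sum_ag_aT_a\h{M_a}$. For $\gamma\in\Z^2$ and $w\to0$ we have $\h{M_a}(w+\gamma)=\h{M_a}(w)z^a$, where $z_i=1$ if $\gamma_i=0$ and $z_i=w_i/(w_i+\gamma_i)=O(|w|)$ otherwise. Hence $\h\vp(w+\gamma)=G(z)+O(|w|^N)$. A nonzero $\gamma$ has at most one zero among $\gamma_0,\gamma_1,\gamma_2$, so (a) and (b) give the Strang--Fix condition.

Note that $2n=\rho+2+\mu$ and $3n=k+2+\mu$. For $\mu=0,1,2$, conditions (a) and (b) hold, respectively, for
$$
(z_0z_1z_2)^n,\qquad z_0^{n-1}(z_1z_2)^n,\qquad \tfrac12(z_0z_1z_2)^{n-1}(z_0+z_1+z_2-1).
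$$

Let $\mu\ge3$, so that $N=\min\{2n-2,k\}$. Write $a_i=n-b_i$ and put
$$
g_a=\begin{cases}
1,&[b]=\mu,\ \ \text{all } b_i\ge1,\\
1-\#\{i:b_i\ge2\},&[b]=\mu+1,\ \ \text{all } b_i\ge1,\\
1,&[b]=\mu+2,\ \ \text{all } b_i\ge2,
\end{cases}
$$
and $g_a=0$ otherwise. If $g_a\ne0$, then $b_i\le\mu-2$, so $a_i\ge2\rho+4-k\ge1$. If also $[b]=\mu+j$, then $[a]=k+2-j\ge k$ and $\max_ia_i\le n-j$. Hence $[a]-\max_ia_i\ge\rho+2$, and $M_a\in S_k^\rho$.

Fix $b_1,b_2\ge1$, and let $y$ of these two numbers be at least $2$. The sum of $g_a$ over $b_0$ is zero if $b_1+b_2>\mu$. Otherwise it equals $1-y$ for $y\le1$ and $1-y+1=0$ for $y=2$. Therefore $G(1,z_1,z_2)=(z_1z_2)^{n-1}$. Since $G$ is symmetric, (a) and (b) follow.~$\Diamond$

\bigskip

We return to arbitrary $d\ge2$ and set
$$
k_0=\rho+1+(d-1)\lceil\rho/2\rceil.
$$

\begin{lem}\label{zero}
If $k<k_0$, then $\cR_k=\{0\}$.
\end{lem}

{\bf Proof.} Put $\kappa=\lceil\rho/2\rceil+1$, $D_1=0$, and $D_\ell=\rho+2+(\ell-2)\kappa$ for $\ell\ge2$. Then $D_{d+1}=k_0+d$. We prove by induction on $\ell=|E|$ that a nonzero homogeneous $R\in\cR(E)$ of degree $-D$ has $D\ge D_\ell$. This is clear for $\ell=1,2$.

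Let $\ell\ge3$, and suppose that $R$ has a pole of order $a\ge1$ on the hyperplane $\{w_A=0\}=W_A\times W_{E\setminus A}$. Let $R'\ne0$ be the restriction of $w_A^aR$ to this hyperplane. A product from the definition of $\cL(E)$ that is singular there comes from a chain containing $A$ or $E\setminus A$. Up to sign, its other factors correspond to a chain of proper subsets of $A$ and a chain of proper subsets of $E\setminus A$. Expanding these factors in powers of $w_A$ along a fixed transversal direction, we see that $R'\in\cL(A)\otimes\cL(E\setminus A)$.

If $\alpha$ is a root of $W_A$ or of $W_{E\setminus A}$, then $\deg_\alpha R'\le-\rho-2$. Indeed, $w_A$ is constant along $\alpha$, and restriction neither raises $\deg_\alpha$ of the numerator nor changes $\deg_\alpha$ of the other linear factors of the denominator. These conditions are linear and invariant under separate dilations of $W_A$ and $W_{E\setminus A}$. So they hold for every bihomogeneous component of $R'$. Fixing a generic point in either factor and using the induction hypothesis, we get
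$$
D\ge a+D_{|A|}+D_{\ell-|A|}.
$$

If there is a pole with $2\le|A|\le\ell-2$, then $D\ge1+2(\rho+2)+(\ell-4)\kappa\ge D_\ell$, because $2\kappa\le\rho+3$. Otherwise $R=P/\prod_iw_i^{a_i}$ in lowest terms, and the condition on $\deg_\alpha R$ gives $a_i+a_j\ge\rho+2$ for $i\ne j$. Then some $a_i\ge\kappa$, and $D\ge\kappa+D_{\ell-1}=D_\ell$.~$\Diamond$

\bigskip

The last two lemmas lower the degree of a generator while keeping its Strang--Fix order. Let $\nabla_jg=g-g(\cdot-e_j)$. Let $\cN_N$ be the span of all $\nabla^\beta g$, where $[\beta]=N$ and $g$ is bounded, measurable, and compactly supported. The Fourier transform of a function in $\cN_N$ vanishes to order $N$ at every point of $\Z^d$.

Put $r=\rho+1$. For $a>r$ we fix a compactly supported univariate $C^\rho$ spline $\psi_a$ with integer knots, which has degree exactly $a$ on $[0,1]$ and degree less than $a$ elsewhere. For $a\ge2r$ we take
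$$
\psi_a(t)=t_+^{a-r}(1-t)_+^r.
$$
For $r<a<2r$ we take $\psi_a(t)=t_+^a-(t-1)_+^a+\sum_{l=0}^{a-1}c_l(t-l)_+^{a-1}$, with $c_l$ chosen so that $\psi_a(t)=0$ for large $t$. This is possible because the powers $(t-l)^{a-1}$ span the polynomials of degree less than $a$.

In the rest of this section, derivatives of piecewise polynomials are taken piece by piece. Call a compactly supported univariate piecewise polynomial $g$ with integer knots \emph{regular} if, for each $j\ge0$, we have $g^{(j)}=\nabla^jy_j$ with a compactly supported piecewise polynomial $y_j$. Let $B_k$ be the cardinal B-spline of degree $k$.

\begin{lem}\label{split}
If $k\ge r$, then $B_k=v+\sum_{a=r+1}^k\nabla^a\sigma_a$, where $v$ is a regular $C^\rho$ spline of degree at most $r$ and $\sigma_a$ is a finite linear combination of integer shifts of $\psi_a$.
\end{lem}

{\bf Proof.} The spline $B_k$ is regular, since $B_k^{(j)}=\nabla^jB_{k-j}$ for $j\le k$. Let $g$ be a regular $C^\rho$ spline of degree at most $a$, where $a>r$, and write $g^{(a)}=\nabla^ay_a$. The operator $\nabla$ is injective on compactly supported functions, so $y_a$ is piecewise constant. Choose $\sigma_a$ with $\sigma_a^{(a)}=y_a$. The function $\nabla^a\sigma_a$ is regular, because its degree is at most $a$. Hence $g-\nabla^a\sigma_a$ is a regular $C^\rho$ spline of degree at most $a-1$. Apply this step for $a=k,\dots,r+1$.~$\Diamond$

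\begin{lem}\label{reduce}
Let $\{1,\dots,d\}$ be the disjoint union of $I$ and $J\ne\emptyset$. Let $a_i>r$, $i\in I$, be integers such that
\begin{equation}\label{cap}
\sum_{i\in I}\Big\lfloor\frac{a_i-r}{2r-1}\Big\rfloor\ge|J|,\qquad q:=k-\sum_{i\in I}a_i\ge0.
\end{equation}
Put $u(x)=\prod_{i\in I}\psi_{a_i}(x_i)$ and $V(x)=\prod_{j\in J}v(x_j)$, with $v$ from Lemma~\ref{split}. Then $uV$ is the sum of a compactly supported spline from $S_k^\rho$ and a function from $\cN_{q+1}$.
\end{lem}

{\bf Proof.} We first split $u$ into local pieces without raising its degree. By~\eqref{cap}, there is a map $j\mapsto i(j)$ from $J$ to $I$ that takes each value $i$ at most $(a_i-r)/(2r-1)$ times. Every value $i$ that is taken has $a_i\ge3r-1\ge2r$, so $\psi_{a_i}(t)=t_+^{a_i-r}(1-t)_+^r$.

Let $H\in C^\rho(\R)$ equal $0$ on $(-\infty,0]$, equal $1$ on $[1,\infty)$, and be a polynomial of degree $2r-1$ on $[0,1]$. Define
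$$
U(x)=u(x)\prod_{j\in J}\Big[H\Big(\frac{x_j}{x_{i(j)}}\Big)-H\Big(\frac{x_j-1}{x_{i(j)}}\Big)\Big]
$$
if all $x_{i(j)}$ lie in $(0,1)$, and $U(x)=0$ otherwise. Then $U$ has compact support, vanishes unless $x_J=(x_j)_{j\in J}\in[0,2]^J$, and satisfies $\sum_{l\in\Z^J}U(\cdot-l)=u$ by telescoping. Here $\Z^J$ is regarded as a subgroup of $\Z^d$.

The $j$-th bracket changes its formula only where $x_j$ or $x_j-x_{i(j)}$ is an integer. On each simplex it is a polynomial of degree at most $2r-1$ divided by $x_{i(j)}^{2r-1}$. The denominators cancel against $u$, so $U$ is a piecewise polynomial of degree at most $k-q$.

Next, $U$ is a product over $i\in I$ of functions $U_i$ of disjoint groups of variables, where $U_i$ is $\psi_{a_i}(x_i)$ times the brackets with $i(j)=i$. Suppose that $U_i$ contains a bracket. A derivative of order $\ell\le\rho$ of such a bracket is $O(x_i^{-\ell})$. So the derivatives of $U_i$ of order $\ell$ are $O(x_i^{a_i-r-\ell})$, and they tend to zero as $x_i\to0$. They also tend to zero as $x_i\to1$, owing to the factor $(1-x_i)^r$. Thus $U\in S_{k-q}^\rho$.

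Let $X$ be the space of $C^\rho$ functions on $[0,2]^J$ that are polynomials of degree at most $r$ in each variable on each unit cube. Let $X_q\subset X$ consist of those with total degree at most $q$ on each cube, and let $\Lambda$ be a linear projection of $X$ onto $X_q$. Denote by $V_l\in X$ the restriction of $V(\cdot+l)$. Then
$$
uV=\sum_{l\in\Z^J}(U\cdot\Lambda V_l)(\cdot-l)+\sum_{l\in\Z^J}\big(U\cdot(V_l-\Lambda V_l)\big)(\cdot-l).
$$
Both sums are finite, and the first belongs to $S_k^\rho$.

The subspace $X_q$ is the common kernel of the functionals $g\mapsto D^\beta g(y)$, where $[\beta]=q+1$ and $y$ is interior to a unit cube. As $X$ has finite dimension, there are finitely many such pairs $(\beta_\nu,y_\nu)$ and functions $g_\nu\in X$ with $g-\Lambda g=\sum_\nu D^{\beta_\nu}g(y_\nu)\,g_\nu$ for all $g\in X$. Since $v$ is regular, $D^{\beta_\nu}V=\nabla^{\beta_\nu}Y_\nu$, where $Y_\nu$ is a compactly supported function of $x_J$. So the second sum equals
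$$
\sum_\nu\nabla^{\beta_\nu}\sum_{l\in\Z^J}Y_\nu(y_\nu+l)\,(Ug_\nu)(\cdot-l),
$$
which belongs to $\cN_{q+1}$.~$\Diamond$

\section{Main results}

The following theorem covers the whole region~\eqref{open}. Its lower estimate holds for each individual function.

\begin{theo}\label{th1}
Let $d=2$, $1\le p\le\infty$, $\mu\ge0$, $k\le2\rho+2$, and $m=2k-2\rho-\tau$.

{\rm (i)} For all $f\in L_p$ and $h>0$ we have $E_h(f)_p\le C\omega_m(f,h)_p$, with $C$ independent of $f$ and $h$.

{\rm (ii)} For every nonzero $f\in\mathcal S$ there is $c>0$ such that $E_h(f)_p\ge c\,h^m$ for all sufficiently small $h$.
\end{theo}

{\bf Proof.} Part (i) follows from Lemma~\ref{box} and Proposition~\ref{KK}.

To prove (ii), choose a disc $\Theta$ as in Lemma~\ref{alias} on which $\h f\ne0$. This is possible because only finitely many algebraic curves have to be avoided. Fix $\eta\in C^\infty$, supported in the interior of $\Theta$, with $\int\h f\eta=1$. We correct the band-limited kernel with Fourier transform $\overline\eta$ by defining $g_h\in\mathcal S$ through
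\begin{equation}\label{gh}
\overline{\h{g_h}(\theta)}=\eta(\theta)-h^{-m}\sum_{i=0}^2\sum_{t=1}^{3n}\eta_{it}^h\Big(\theta-\frac{t\nu_i}h\Big),\qquad \eta_{it}^h=\eta\,K_{it}(\cdot,h).
\end{equation}
Let $g(x)=h^2g_h(hx)$, so that $\h g(w)=\h{g_h}(w/h)$. For small $h$, the support of $\h g$ lies in $\Omega$. Since $t\nu_i\in\Z^2$, for $R\in\cR_k$ the function $R\,\overline{\h g}$ has the same periodization as
$$
\eta(w/h)\Big(R(w)-h^{-m}\sum_{i,t}K_{it}(w/h,h)R(w+t\nu_i)\Big),
$$
which is identically zero by Lemma~\ref{alias}. By Lemma~\ref{orth},
$$
\langle s(\cdot/h),g_h\rangle=\langle s,g\rangle=0\quad\text{for all } s\in S_k^\rho\cap L_p.
$$

The functions $\eta_{it}^h$, $0<h\le1$, are supported in $\Theta$ and bounded in every $C^j$ norm. Translation of a Fourier transform does not change the $L_{p'}$ norm, so~\eqref{gh} gives $\|g_h\|_{p'}\le Ch^{-m}$. Since $\h f$ decays faster than any power, \eqref{gh} also gives $\langle f,g_h\rangle\to1$ as $h\to0$. For small $h$ and every $s\in S_k^\rho\cap L_p$, H\"older's inequality now yields
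$$
\tfrac12\le|\langle f-s(\cdot/h),g_h\rangle|\le Ch^{-m}\|f-s(\cdot/h)\|_p.\quad\Diamond
$$

\medskip

\begin{coro}\label{table}
For $d=2$ and every $1\le p\le\infty$,
$$
m(k,\rho)=\begin{cases}
0,&2k-3\rho\le1,\\
2k-2\rho,&2k-3\rho=2,\\
2k-2\rho-1,&2k-3\rho=3,4,\\
\min\{2k-2\rho-2,\,k\},&2k-3\rho\ge5,\ \ k\le3\rho+1,\\
k+1,&k\ge3\rho+2.
\end{cases}
$$
For $k<3\rho+2$ this order is attained by a local scheme built from box splines in $S_k^\rho$. Thus Jia's conjecture is true.
\end{coro}

{\bf Proof.} If $\mu<0$, then $k<k_0$, and Theorem~\ref{th3} below applies. If $\mu\ge0$ and $k\le2\rho+2$, use Theorem~\ref{th1}. If $2\rho+3\le k\le3\rho+1$, then Lemma~\ref{box} with $\lfloor k/2\rfloor-1\ge\rho$ in place of $\rho$ gives a generator of order $k$, and Proposition~\ref{known}(ii) gives $m(k,\rho)\le k$. The last line is Proposition~\ref{known}(i).

Whenever $k<3\rho+2$ and the order is positive, it is therefore the Strang--Fix order of a finite combination of shifts of box splines from $S_k^\rho$. Such a combination provides a local quasi-interpolant of the same order~\cite{SF}.~$\Diamond$

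\bigskip

We turn to arbitrary dimension.

\begin{theo}\label{th2}
Let $d\ge2$ and $k\ge(3d-2)(\rho+1)-d$. Then $S_k^\rho$ contains a compactly supported function $\vp$ satisfying the Strang--Fix condition of order $k+1$. Consequently, for $f\in L_p$, $1\le p\le\infty$,
$$
E_h(f)_p\le\|f-Q_hf\|_p\le C\omega_{k+1}(f,h)_p,
$$
with $C$ independent of $f$ and $h$.
\end{theo}

{\bf Proof.} The function $B(x)=\prod_{j=1}^dB_k(x_j)$ satisfies the Strang--Fix condition of order $k+1$, but its degree is $dk$. It suffices to find a compactly supported $\vp\in S_k^\rho$ with $B-\vp\in\cN_{k+1}$, and then to use Proposition~\ref{KK}.

Apply Lemma~\ref{split} in each variable. This gives $B=\sum_at_a$, where $a\in\{r,\dots,k\}^d$ and
$$
t_a(x)=\prod_{i\in I}(\nabla^{a_i}\sigma_{a_i})(x_i)\prod_{j\in J}v(x_j),\qquad I=\{i:a_i>r\},\quad J=\{j:a_j=r\}.
$$
We show that each $t_a$ is, modulo $\cN_{k+1}$, a compactly supported spline from $S_k^\rho$. If $[a]\le k$, then $t_a\in S_k^\rho$. If $\sum_{i\in I}a_i>k$, then $t_a\in\cN_{k+1}$.

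In the remaining case, $q=k-\sum_{i\in I}a_i\ge0$ and $[a]>k\ge dr$, so $I$ and $J$ are nonempty. Put $c_i=\lfloor(a_i-r)/(2r-1)\rfloor$. If $\sum_{i\in I}c_i\le|J|-1$, then
$$
[a]\le dr+\sum_{i\in I}\big((c_i+1)(2r-1)-1\big)\le dr+(d-1)(2r-1)-1=(3d-2)r-d\le k,
$$
a contradiction. So~\eqref{cap} holds. The function $t_a$ is a finite linear combination of integer shifts of $\big(\prod_{i\in I}\nabla_i^{a_i}\big)(uV)$. This difference operator preserves the compactly supported splines of $S_k^\rho$ and maps $\cN_{q+1}$ into $\cN_{k+1}$. Lemma~\ref{reduce} completes the proof.~$\Diamond$

\bigskip

The next theorem shows that the degree in Theorem~\ref{th2} has the right order of growth for $\rho\ge1$. For $d=2$ it is the result of de Boor and DeVore~\cite{BD}. For earlier work on compactly supported splines on this mesh in $\R^d$, see~\cite{SW}.

\begin{theo}\label{th3}
Let $d\ge2$, $1\le p\le\infty$, and $k_0=\rho+1+(d-1)\lceil\rho/2\rceil$. If $k\ge k_0$, then $E_h(f)_p\le C\omega_{\rho+2}(f,h)_p$ for all $f\in L_p$. If $k<k_0$, then $\inf_{h>0}E_h(f)_p>0$ for every nonzero $f\in\mathcal S$.
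\end{theo}

{\bf Proof.} Take $a_0=\lfloor\rho/2\rfloor+1$ and $a_1=\dots=a_d=\lceil\rho/2\rceil+1$. The box spline $M_a$ lies in $S_{k_0}^\rho$ and has Strang--Fix order $\rho+2$. So the first assertion follows from Proposition~\ref{KK}.

Let $k<k_0$. Since $\Omega$ is open and dense, there is $g$ with $\h g\in C^\infty$ compactly supported in $\Omega$ and $\langle f,g\rangle=1$. The set $\Omega$ is invariant under dilations, and $\cR_k=\{0\}$ by Lemma~\ref{zero}. Hence Lemma~\ref{orth} gives $\langle s(\cdot/h),g\rangle=0$ for all $h>0$ and $s\in S_k^\rho\cap L_p$. Therefore $E_h(f)_p\ge\|g\|_{p'}^{-1}$.~$\Diamond$

\section{Special cases}

I. Let $d=2$ and let $(k,\rho)$ lie in the region~\eqref{open}. By Theorem~\ref{th1}, every nonzero $f\in\mathcal S$ satisfies
$$
E_h(f)_p\asymp h^{2k-2\rho-2},\quad h\to0,\quad 1\le p\le\infty.
$$

\textbf{Example 1.} The first pair in~\eqref{open} is $k=13$, $\rho=6$. The results quoted in the introduction allow the orders $12$ and $13$. The true order is $12$. More generally, $m(2\rho+1,\rho)=2\rho$ for all $\rho\ge3$.

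\medskip

\textbf{Example 2.} For $k=16$, $\rho=8$, the earlier results allow $14$, $15$, and $16$. The true order is $14$.

\bigskip

II. The degree $(3d-2)\rho+2d-2$ in Theorem~\ref{th2} is smaller than $2^d\rho+1$ for all $d\ge4$, $\rho\ge1$, and also for $d=3$, $\rho\ge4$.

\medskip

\textbf{Example 3.} For $C^1$ splines on the Freudenthal triangulation, the approximation order is positive exactly when $k\ge d+1$, and it is full when $k\ge5d-4$. For $d=10$ these degrees are $11$ and $46$, while the finite elements of~\cite{HLW} have degree $1025$.

\begin{rem}
\emph{For $d\ge3$ and $\rho\ge1$, Theorems~\ref{th2} and~\ref{th3} determine the least degree giving the full order only up to an absolute constant factor. We do not find its exact value, nor the exact order for intermediate degrees. Theorem~\ref{th2} uses the structure of the mesh and makes no claim about general triangulations.}
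\end{rem}

\end{document}
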